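\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\co}{co}

\title{A short proof of quantitative stability\\
for the Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Figalli and Jerison:
two measurable sets $A,B\subset\R^n$ of unit volume with
$|tA+(1-t)B|\le 1+\delta$, $\delta$ small, have translates that fill the same
convex set up to an error bounded by a power of $\delta$. The power obtained
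is $1/(2n(n+2))$, independently of $t$.
\end{abstract}

\section{Introduction}

For $A,B\subset\R^n$ and $0<t<1$, consider the Minkowski combination
\[
tA+(1-t)B:=\{ta+(1-t)b:\ a\in A,\ b\in B\}.
\]
Writing $|\cdot|$ for (outer) Lebesgue measure, the Brunn-Minkowski inequality
for measurable sets can be put in the form
\begin{equation}\label{eq:BM}
|tA+(1-t)B|\ge |A|^t|B|^{1-t}.
\end{equation}
If $|A|=|B|=1$, equality forces $A$ and $B$ to be translates of subsets of full
measure of one convex set. The stability problem asks what remains of this
description when equality holds only approximately.

On the real line the answer is a continuous form of Freiman's $3k-4$ theorem,
which goes back to I. Z. Ruzsa \cite{Ru} (see also \cite{dR}). Here $\co(X)$ is
the convex hull of $X$.

\begin{theorem}\label{thm:n1}
If $X,Y\subset\R$ are compact sets of positive measure, then
\[
|X+Y|\ge |X|+|Y|+\min\bigl\{|\co(X)\setminus X|,\,|X|,\,|Y|\bigr\}.
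\]
\end{theorem}

In higher dimension, the case of \emph{convex} sets was treated by V. I. Diskant
\cite{D} and H. Groemer \cite{Gr}, and in sharp form by A. Figalli, F. Maggi, and
A. Pratelli \cite{FMP}. For \emph{measurable} sets, M. Christ \cite{C1,C2} obtained
a qualitative theorem by compactness. The first estimate valid for all $A$, $B$,
and $t$ is due to A. Figalli and D. Jerison \cite{FJ1}, who later found a more
elementary argument for $t=1/2$ \cite{FJ2}. P. van Hintum and P. Keevash
\cite{vHK} then determined how small the deficit has to be, and A. Figalli,
P. van Hintum, and M. Tiba \cite{FvHT1,FvHT2} reached the optimal exponent $1/2$.
These last proofs are long, and they take a non-sharp stability theorem as input.

The purpose of this paper is to prove the theorem of \cite{FJ1} directly, in the
following stronger form.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\tau\le1/2$, and $t\in[\tau,1-\tau]$. Suppose that the measurable
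sets $A,B\subset\R^n$ and their combination $S:=tA+(1-t)B$ satisfy
\begin{equation}\label{eq:measures}
\bigl||A|-1\bigr|+\bigl||B|-1\bigr|+\bigl||S|-1\bigr|\le\delta,
\end{equation}
where $\delta>0$ is so small that
\[
\theta:=2^9(n+1)^2\,\tau^{-3}\,\delta^{\frac1{2n(n+2)}}\le1 .
\]
Then, after translating $A$ and $B$, there is a convex set $\K$ with
\[
A\cup B\subset\K\qquad\text{and}\qquad|\K\setminus A|+|\K\setminus B|\le\theta .
\]
In particular, such a set exists, with $\theta$ replaced by
$\tau^{-N_n}\delta^{\varepsilon_n(\tau)}$, whenever \eqref{eq:measures} holds with
$0\le\delta\le e^{-M_n(\tau)}$, where
\[
N_n:=2n+12,\qquad
M_n(\tau):=\Bigl(\frac{2^9n|\log\tau|}{\tau}\Bigr)^{3^n},\qquad
\varepsilon_n(\tau):=\Bigl(\frac{\tau}{8n|\log\tau|}\Bigr)^{3^n}.
\]
\end{theorem}

The last sentence is \cite[Theorem 1.3]{FJ1}, with the explicit functions $M_n$
and $\varepsilon_n$ given there. Our exponent is much larger than
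$\varepsilon_n(\tau)$, but it is not the sharp one of \cite{FvHT1}: the
contribution of this paper is the proof. It involves no induction on the
dimension, no symmetrization, and no affine normalization of the sets. Beyond
textbook measure theory and convexity, it quotes only the Pr\'ekopa-Leindler
inequality and the Cauchy-Davenport inequality on the circle. Even
Theorem~\ref{thm:n1} and the convex case are proved below.

Section~\ref{sect:outline} fixes the notation and explains the argument and the
origin of its ingredients. The auxiliary results are stated in
Section~\ref{sect:tech}, and Theorem~\ref{thm:main} is deduced from them in
Section~\ref{sect:proof}. The two propositions on which the argument rests are
proved in Section~\ref{sect:proofs}.

\section{Notation and an outline of the proof}\label{sect:outline}

Throughout, $n$, $\tau$, and $t$ are as in Theorem~\ref{thm:main}, and $|\cdot|$
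stands for Lebesgue measure in the appropriate dimension. The vertical fibers of
$E\subset\R^n$ are the sets $E_y:=\{r\in\R:(y,r)\in E\}$, $y\in\R^{n-1}$.
A convex body is a compact convex set $K$ of positive measure. Its support
function and its width in the direction of a unit vector $v$ are
\[
h_K(v):=\max_{x\in K}x\cdot v,\qquad w_K(v):=h_K(v)+h_K(-v).
\]
Both are linear with respect to Minkowski combinations.

\begin{definition}\label{def:eta}
Let $A\subset\R^n$ be compact with $|A|=1$. For $s\in[0,1]$ and $x\in A$ set
\[
e_s(x):=\bigl|\{y\in A:\ (1-s)x+sy\notin A\}\bigr|.
\]
We call $A$ \emph{$\eta$-convex} if $\int_Ae_s\le\eta$ for every $s\in[0,1]$.
\end{definition}

In other words, each convex combination of two independent random points of $A$
falls outside $A$ with probability at most $\eta$.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}

\emph{Step 1.} The main difficulty is to show that $A$ and $B$ are each close in
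measure to some convex body. This comes from three observations.

First, Theorem~\ref{thm:n1} can be written in a multiplicative form that holds
for \emph{every} pair of parallel fibers of $A$ and $B$. The Pr\'ekopa-Leindler
inequality then shows that, for each vector $u$, the points $x\in A$ with
$x+u\in A$ and $x+su\notin A$ have measure $O(\delta)$. One-dimensional sumset
estimates are applied to fibers in \cite{C2,FJ1,FJ2} as well, and in \cite{vHK},
where the fibers are paired by optimal transport. Here no pairing is needed, and
we never have to locate the fibers.

Second, only vectors $u\in A-A$ matter, and $|A-A|$ is bounded by Ruzsa's triangle
inequality (cf.\ \cite[Chapter 2]{TV}). Integrating in $u$, we find that $A$ is
$O(\delta)$-convex, without any information on its diameter.

Third, an $\eta$-convex set is close to the convex hull of its popular midpoints,
that is, of the points $z$ at which $m(z):=|A\cap(2z-A)|$ is not too small. For
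convex $A$ the function $m^{1/n}$ is concave on its support \cite{FR}, and we show
that a weak form of this property survives. Passing to popular sums is a standard
device in additive combinatorics \cite{TV}, and random segments have been studied
as a test for convexity in \cite{RV}.

\smallskip
\emph{Steps 2 and 3.} Let $K$ and $L$ be the bodies close to $A$ and $B$. We check
that they are almost extremal in \eqref{eq:BM}, and that no point of $A$ or $B$
lies far outside them. These steps are affine invariant versions of the
convolution and cap arguments in the proof of \cite[Proposition 3.4]{FJ1}; the cap
argument originates in \cite{C1}.

\smallskip
\emph{Steps 4 and 5.} By stability for convex bodies, $K$ and $L$ almost coincide
after a translation, so a slight dilate of $tK+(1-t)L$ contains $A$ and $B$.
It remains to compare our constants with $M_n(\tau)$ and $\varepsilon_n(\tau)$.

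\section{Technical Results}\label{sect:tech}

We use the following two classical inequalities without proof.

\smallskip\noindent
\emph{The Pr\'ekopa-Leindler inequality} (see \cite{Ga}). If $f,f_1,f_2$ are
nonnegative integrable functions on $\R^k$ with
$f(ty+(1-t)y')\ge f_1(y)^tf_2(y')^{1-t}$ for all $y,y'$, then
\begin{equation}\label{eq:PL}
\int f\ge\Bigl(\int f_1\Bigr)^t\Bigl(\int f_2\Bigr)^{1-t}.
\end{equation}
For characteristic functions this is \eqref{eq:BM}.

\smallskip\noindent
\emph{The Cauchy-Davenport inequality on the circle} (Raikov \cite{Ra}; see also
\cite{M}). If $U,V$ are nonempty compact subsets of the circle $\R/\ell\Z$ of
length $\ell$, then
\begin{equation}\label{eq:CD}
|U+V|\ge\min\{\ell,\,|U|+|V|\}.
\end{equation}

We recall how Theorem~\ref{thm:n1} follows from \eqref{eq:CD} by Ruzsa's method.

\begin{proof}[Proof of Theorem \ref{thm:n1}]
Put $e:=|X+Y|-|X|-|Y|$ and $g(X):=|\co(X)\setminus X|$. Translate $X$ so that
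$\co(X)=[0,\ell]$, and let $\pi:\R\to\R/\ell\Z$ be the projection. Since
$X+Y\supset Y\cup(Y+\ell)$, every residue class that meets $X+Y$ contains at least
one more point of $X+Y$ than of $Y$. Hence $|X+Y|\ge|Y|+|\pi(X)+\pi(Y)|$, and
\eqref{eq:CD} gives
\begin{equation}\label{eq:mod}
e\ge\min\{g(X),\,|\pi(Y)|\}.
\end{equation}
If $|\co(Y)|\le\ell$, then $|\pi(Y)|=|Y|$ and we are done. Otherwise, the case just
treated gives $e\ge\min\{g(Y),|X|\}$ after exchanging $X$ and $Y$, so we may assume
$g(Y)\le|X|$. Looking at a subinterval of $\co(Y)$ of length $\ell$, we get
$|\pi(Y)|\ge\ell-g(Y)\ge\ell-|X|=g(X)$. Thus $e\ge g(X)$ by \eqref{eq:mod}.
\end{proof}

Next come two standard facts on convex bodies.

\begin{lemma}\label{lem:cap}
Let $K\subset\R^n$ be a convex body and $v$ a unit vector.
\begin{enumerate}
\item[(i)] For $0\le r\le1$, the cap $\{x\in K:x\cdot v\ge h_K(v)-r\,w_K(v)\}$ has
measure at least $r^n|K|$.
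\item[(ii)] If $K$ has barycenter $0$, then $w_K(v)\le(n+1)h_K(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cap contains $(1-r)p+rK$, where $p\in K$ satisfies $p\cdot v=h_K(v)$. This
proves (i). By (i), the average over $K$ of $(h_K(v)-x\cdot v)/w_K(v)$ is at most
$\int_0^1(1-r^n)\,dr=\frac n{n+1}$. If the barycenter is $0$, this says that
$h_K(v)\le\frac n{n+1}w_K(v)$. Replacing $v$ by $-v$ gives (ii).
\end{proof}

The following lemma is a non-sharp stability estimate for convex bodies, of the
kind found in \cite{D,Gr}. Its proof quantifies the classical Kneser-S\"uss proof
of \eqref{eq:BM}, for which see \cite{S}.

\begin{lemma}\label{lem:convex}
Let $K,L\subset\R^n$ be convex bodies with barycenter $0$, and suppose that
$|tK+(1-t)L|\le(1+\eta)|K|^t|L|^{1-t}$ for some $\eta>0$. Then
\[
|h_K-h_L|\le4(\eta/\tau)^{\frac1{n+2}}(w_K+w_L).
\]
\end{lemma}

\begin{proof}
Fix $v$, and put $w:=w_K(v)+w_L(v)$ and $r:=(\eta/\tau)^{1/(n+2)}$. Define the
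increasing homeomorphism $a:[0,1]\to[-h_K(-v),h_K(v)]$ by
\[
|\{x\in K:x\cdot v\le a(s)\}|=s|K|,
\]
and define $b$ from $L$ in the same way. The assumption on the barycenters gives
$\int_0^1a=\int_0^1b=0$, so $a-b$ vanishes somewhere. As
$h_K(v)-h_L(v)=a(1)-b(1)$, it is enough to show that $\int_0^1|a'-b'|\le4rw$.
Since $\int_0^1(a'+b')=w$, we may assume $r<1/2$.

By \eqref{eq:BM}, the area of the sections of $K$ orthogonal to $v$ is a
log-concave function of their height. In particular $a$ is $C^1$ on $(0,1)$, and
the section at height $a(s)$ has area $|K|/a'(s)$. Moreover, on at least one side
of this section no section is larger, so $\min\{s,1-s\}|K|\le w|K|/a'(s)$. The same
applies to $L$, whence
\begin{equation}\label{eq:a'}
a',b'\le w\,r^{-n}\qquad\text{on }I:=[r^n,1-r^n].
\end{equation}
Applying \eqref{eq:BM} to the sections of $K$ and $L$ at heights $a(s)$ and
$b(s)$, and integrating with respect to the height $ta(s)+(1-t)b(s)$, we obtain
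\[
1+\eta\ge\int_0^1\frac{ta'+(1-t)b'}{(a')^t(b')^{1-t}}
\ge1+\tau\int_0^1\frac{(\sqrt{a'}-\sqrt{b'})^2}{(a')^t(b')^{1-t}} .
\]
The second inequality is the arithmetic-geometric mean inequality for $a'$, $b'$,
$\sqrt{a'b'}$ with weights $t-\tau$, $1-t-\tau$, $2\tau$. By \eqref{eq:a'} it
follows that $\int_I(\sqrt{a'}-\sqrt{b'})^2\le r^2w$. Since
$\int_I(\sqrt{a'}+\sqrt{b'})^2\le2w$, the Cauchy-Schwarz inequality yields
$\int_I|a'-b'|\le2rw$. Finally, Lemma~\ref{lem:cap}(i) in the directions $\pm v$
gives $\int_{[0,1]\setminus I}(a'+b')\le2rw$.
\end{proof}

We now state the two propositions that replace the bulk of \cite{FJ1}. Their
proofs are in Section~\ref{sect:proofs}.

\begin{proposition}\label{prop:segments}
Let $A,B\subset\R^n$ be compact sets with $|A|=|B|=1$ and
$|tA+(1-t)B|\le1+\delta$, where $0<\delta\le\tau$. Then $A$ and $B$ are
$\eta$-convex with $\eta=9\tau^{-2n-2}\delta$.
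\end{proposition}

\begin{proposition}\label{prop:midpoints}
Let $A\subset\R^n$ be a compact set with $|A|=1$. If $A$ is $\beta^{2n}$-convex
for some $0<\beta<16^{-n}$, then there is a convex body $K$ such that
\[
|K\setminus A|\le\beta^n\qquad\text{and}\qquad|A\setminus K|\le16^n\beta .
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Assume that $\delta>0$ and $\theta\le1$, and set
\[
\beta:=3\tau^{-2}\delta^{\frac1{2n}},\qquad
\zeta:=16^n\tau^{-2}\beta,\qquad
\sigma:=8(n+1)\tau^{-2}\zeta^{\frac1{n+2}}.
\]
Since $\zeta^{1/(n+2)}\le16\,\tau^{-1}\delta^{1/(2n(n+2))}$, we have
\begin{equation}\label{eq:small}
4(n+1)\sigma\le\theta\le1,\qquad\text{and hence}\qquad
4\delta\le\zeta\le\zeta^{\frac1n}\le\zeta^{\frac1{n+2}}\le\frac\tau8 .
\end{equation}
Dilate $A$ and $B$ by the factor $(1-2\delta)^{-1/n}>1$. It suffices to prove the
conclusion for the dilated sets, which satisfy
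\[
|A|>1,\qquad|B|>1,\qquad|S|\le\frac{1+\delta}{1-2\delta}\le1+4\delta .
\]

\subsubsection*{Step 1: $A$ and $B$ are close in measure to convex bodies $K$ and $L$.}

Choose compact sets $A_0\subset A$ and $B_0\subset B$ of measure $1$. By
Proposition~\ref{prop:segments} they are $\beta^{2n}$-convex, because
$36\tau^{-2n-2}\delta\le\beta^{2n}$. Proposition~\ref{prop:midpoints} provides
convex bodies $K$ and $L$ such that $A_1:=A_0\cap K$ and $B_1:=B_0\cap L$ satisfy
\begin{equation}\label{eq:KL}
|A_1|,|B_1|\ge1-\zeta,\qquad
|K\setminus A_1|,|L\setminus B_1|\le\beta^n\le\zeta .
\end{equation}
We translate $A$ and $B$ so that $K$ and $L$ have barycenter $0$, and we put
\[
P:=tK+(1-t)L,\qquad S_1:=tA_1+(1-t)B_1\subset S\cap P.
\]
By \eqref{eq:BM},
\begin{equation}\label{eq:S1}
1-\zeta\le|S_1|\le|S|\le1+\zeta .
\end{equation}

\subsubsection*{Step 2: $K$ and $L$ are almost extremal in the Brunn-Minkowski inequality.}

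Consider the convex sets $\Phi(z):=tK\cap(z-(1-t)L)$, which are nonempty for
$z\in P$. If $z\notin S_1$, then $tA_1$ and $z-(1-t)B_1$ are disjoint, so
\eqref{eq:KL} gives
\begin{equation}\label{eq:Phi}
|\Phi(z)|\le t^n|K\setminus A_1|+(1-t)^n|L\setminus B_1|\le\beta^n
\qquad\forall\,z\notin S_1 .
\end{equation}
The function $z\mapsto|tA_1\cap(z-(1-t)B_1)|$ vanishes outside $S_1$ and has
integral $t^n(1-t)^n|A_1||B_1|$. By \eqref{eq:KL} and \eqref{eq:S1}, there is
therefore a point $z_0$ with $|\Phi(z_0)|\ge\tau^{2n}/2$.

Let $\rho:=2\tau^{-2}\beta\le\zeta/n$. For every $z\in P$, convexity gives
\[
\Phi\bigl((1-\rho)z+\rho z_0\bigr)\supset(1-\rho)\Phi(z)+\rho\,\Phi(z_0),
\]
and the last set has measure at least $\rho^n\tau^{2n}/2>\beta^n$. In view of
\eqref{eq:Phi}, this means that $(1-\rho)P+\rho z_0\subset S_1$. Consequently
\begin{equation}\label{eq:P}
|P|\le\frac{1+\zeta}{1-\zeta}\le(1+4\zeta)(1-\zeta)\le(1+4\zeta)|K|^t|L|^{1-t}.
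\end{equation}

\subsubsection*{Step 3: No point of $A$ is far from $K$, and no point of $B$ is far from $L$.}

Let $r:=2\tau^{-1}\zeta^{1/n}\le1$. We claim that, for all $x\in A$ and all unit
vectors $v$,
\[
t\bigl(x\cdot v-h_K(v)\bigr)\le r(1-t)\,w_L(v).
\]
Suppose not, and let $Q:=\{y\in B_1:y\cdot v\ge h_L(v)-r\,w_L(v)\}$. Every point $z$
of the compact set $tx+(1-t)Q\subset S$ then satisfies $z\cdot v>h_P(v)$, so this
set is disjoint from $S_1$. By Lemma~\ref{lem:cap}(i) and \eqref{eq:KL}, its
measure is at least
\[
\tau^n\bigl(r^n(1-\zeta)-\zeta\bigr)\ge4\zeta(1-\zeta)-\zeta>2\zeta .
\]
This contradicts \eqref{eq:S1} and proves the claim. Since $(1-t)w_L\le w_P$, we
conclude that
\begin{equation}\label{eq:outer}
x\cdot v\le h_K(v)+2\tau^{-2}\zeta^{\frac1n}\,w_P(v)\qquad\forall\,x\in A .
\end{equation}
By symmetry, the same holds for $x\in B$ with $L$ in place of $K$.

\subsubsection*{Step 4: Conclusion.}

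By \eqref{eq:P}, Lemma~\ref{lem:convex} applies with $\eta=4\zeta$. As
$w_K+w_L\le\tau^{-1}w_P$, it gives
\[
|h_K-h_L|\le6\tau^{-2}\zeta^{\frac1{n+2}}\,w_P .
\]
Now $h_P$ lies between $h_K$ and $h_L$, and Lemma~\ref{lem:cap}(ii), applied to $K$
and $L$, shows that $w_P\le(n+1)h_P$. Hence \eqref{eq:outer} yields
\[
x\cdot v\le h_P(v)+8\tau^{-2}\zeta^{\frac1{n+2}}\,w_P(v)\le(1+\sigma)h_P(v)
\]
for all $x\in A\cup B$ and all unit vectors $v$. That is, $A\cup B$ is contained in
$\K:=(1+\sigma)P$. By \eqref{eq:P} and \eqref{eq:small},
\[
|\K|\le(1+\sigma)^n(1+4\zeta)\le(1+\sigma)^{n+1}\le1+2(n+1)\sigma\le1+\theta/2 .
\]
Since $|A|,|B|>1$, we obtain $|\K\setminus A|+|\K\setminus B|\le\theta$.

\subsubsection*{Step 5: Comparison with $\varepsilon_n(\tau)$ and $M_n(\tau)$.}

From $n+1\le2^n$ and $\tau\le1/2$ we get
$\theta\le\tau^{-N_n}\delta^{1/(2n(n+2))}$. Also $|\log\tau|/\tau\ge1$, so
\[
M_n(\tau)\ge32n^3|\log\tau|\ge2n(n+2)N_n|\log\tau|,\qquad
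\varepsilon_n(\tau)\le\frac1{(8n)^2}\le\frac1{2n(n+2)} .
\]
Thus $0<\delta\le e^{-M_n(\tau)}$ implies both $\theta\le1$ and
$\theta\le\tau^{-N_n}\delta^{\varepsilon_n(\tau)}$.

If $\delta=0$, apply what we have proved along a sequence $\delta_k\downarrow0$.
We find that $A$ and $B$ are bounded and that $|\co(A\cup(B+x_k))|\to1$ for some
vectors $x_k$. These vectors are bounded because $\co(A)$ contains a ball. If $x$
is one of their limit points, then $\K:=\co(A\cup(B+x))$ has measure $1$. \qed

\section{Proof of the technical results}\label{sect:proofs}

\subsection{Proof of Proposition \ref{prop:segments}}

By symmetry it suffices to consider $A$. Let $S:=tA+(1-t)B$, fix $s\in[0,1]$, and
for $u\in\R^n$ define
\[
E(u):=\{x\in A:\ x+u\in A,\ x+su\notin A\}.
\]
The substitution $y=x+u$ in Definition~\ref{def:eta} gives
\[
\int_Ae_s=\int_{A-A}|E(u)|\,du ,
\]
so the proposition follows from the next two estimates.

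\subsubsection*{Step a: $|A-A|\le\frac94\tau^{-2n}$.}

If $u=x-x'$ with $x,x'\in A$, then $S\cap(S+tu)$ contains $tx+(1-t)B$. Therefore
\[
\frac94\ge|S|^2=\int_{\R^n}|S\cap(S+z)|\,dz\ge t^n(1-t)^n|A-A| .
\]

\subsubsection*{Step b: $|E(u)|\le4\tau^{-2}\delta$ for every $u$.}

Rotate the coordinates so that $u$ is vertical, and write $E:=E(u)$. Given
$y,y'\in\R^{n-1}$, put $a:=|A_y|$, $b:=|B_{y'}|$, and $d:=|E_y|$. The fiber $E_y$
lies in $A_y$, and a translate of it lies in $\co(A_y)\setminus A_y$. Hence
\[
d\le a\qquad\text{and}\qquad d\le|\co(A_y)\setminus A_y| .
\]
If $a,b>0$, we apply Theorem~\ref{thm:n1} to $tA_y$ and $(1-t)B_{y'}$, and then the
arithmetic-geometric mean inequality, to get
\begin{align*}
|S_{ty+(1-t)y'}|&\ge ta+(1-t)b+\min\{td,\,(1-t)b\}\\
&\ge\min\bigl\{(a+d)^tb^{1-t},\ a^t(2b)^{1-t}\bigr\}
\ \ge\ \Bigl(a+\frac\tau2\,d\Bigr)^tb^{1-t}.
\end{align*}
The last inequality uses $d\le a$ and $2^{1-t}\ge2^\tau\ge1+\tau/2$. If $a=0$ or
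$b=0$, the final expression vanishes, so the resulting bound on
$|S_{ty+(1-t)y'}|$ holds for all $y,y'$. We can thus apply \eqref{eq:PL} in
$\R^{n-1}$ with
\[
f(y):=|S_y|,\qquad f_1(y):=|A_y|+\frac\tau2|E_y|,\qquad f_2(y):=|B_y|,
\]
which gives $1+\delta\ge(1+\frac\tau2|E|)^t$. Since $\delta\le\tau$, we have
$(1+\delta)^{1/t}\le e^{\delta/\tau}\le1+2\delta/\tau$, and so
$|E|\le4\tau^{-2}\delta$. \qed

\subsection{Proof of Proposition \ref{prop:midpoints}}

For $z\in\R^n$ let $R(z):=A\cap(2z-A)$, a set symmetric about $z$, and let
$m(z):=|R(z)|=(\chi_A*\chi_A)(2z)$. The function $m$ is continuous with compact
support, and $2^nm$ is the probability density of the midpoint of two independent
uniform points of $A$. With $\kappa:=2^{-n-1}$, the hypothesis for $s=1/2$
therefore gives
\begin{equation}\label{eq:mass}
\int_{\R^n\setminus A}m\le2^{-n}\beta^{2n},\qquad
\max m\ge\int_Am\ge\kappa .
\end{equation}
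We shall show that the following compact convex set $K$ has the required
properties:
\[
G:=\{m\ge2\kappa^{-n}\beta^n\},\qquad K:=\co(G).
\]
Both estimates come from one inequality: for $x,x'\in A$, $q\in\R^n$, and
$s\in[0,1]$,
\begin{equation}\label{eq:key}
m\Bigl((1-s)\frac{x+x'}2+sq\Bigr)\ge s^n\bigl(m(q)-e_s(x)-e_s(x')\bigr).
\end{equation}
To see this, call $z$ the point on the left. For all $y\in R(q)$ outside a set of
measure at most $e_s(x)+e_s(x')$, both $(1-s)x+sy$ and $(1-s)x'+s(2q-y)$ belong to
$A$. Their midpoint is $z$, so $(1-s)x+sy\in R(z)$ for these $y$. This proves
\eqref{eq:key}.

\subsubsection*{Step a: Most of $K$ lies in $A$.}

Suppose that $m(p),m(q)\ge\mu$ for some $\mu\ge2\beta^n$. Take $x'=2p-x$ in
\eqref{eq:key} and average over $x\in R(p)$. Since $\int_Ae_s\le\beta^{2n}$, for
$s\in[1/2,1]$ we find
\[
m\bigl((1-s)p+sq\bigr)\ge s^n\Bigl(\mu-\frac{2\beta^{2n}}\mu\Bigr)\ge\kappa\mu .
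\]
Exchanging $p$ and $q$, we see that $m\ge\kappa\mu$ on the whole segment $[p,q]$.

By induction on $j=0,\dots,n$, it follows that $m\ge2\kappa^{j-n}\beta^n$ at every
convex combination of $j+1$ points of $G$. By Carath\'eodory's theorem,
$m\ge2\beta^n$ on $K$. The first estimate in \eqref{eq:mass} now gives
$|K\setminus A|\le\beta^n$.

\subsubsection*{Step b: Most of $A$ lies in $K$.}

Let $s:=2^{n+4}\beta<1$, and use \eqref{eq:mass} to choose $q$ with
$m(q)\ge\kappa$. By Chebyshev's inequality, the set
$A':=\{x\in A:e_s(x)\le\kappa/4\}$ has measure at least
$1-4\beta^{2n}/\kappa\ge1-s/2$. For $x\in A'$, inequality \eqref{eq:key} with
$x'=x$ gives
\[
m\bigl((1-s)x+sq\bigr)\ge\frac{s^n\kappa}2=2^{n^2+3n-2}\beta^n
\ge2^{n^2+n+1}\beta^n=2\kappa^{-n}\beta^n .
\]
Thus $(1-s)A'+sq\subset G$, and $|K|\ge(1-s)^n(1-s/2)$. In particular $K$ is a
convex body, and by Step a
\[
|A\setminus K|=1-|K|+|K\setminus A|\le ns+\frac s2+\beta^n\le(n+1)s\le16^n\beta .
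\]
This completes the proof. \qed

\end{document}
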